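\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bt}{\bar\theta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The optimal exponent in the R\'enyi entropy power inequality\\ for log-concave vectors of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal exponent in the R\'enyi entropy power inequality for log-concave random vectors in $\R^n$, for every $n$ and every order $0<r\le n/(n+C_0)$, where $C_0$ is an absolute constant. The radial exponential law is an exact extremizer, and this range is optimal up to the value of $C_0$. For all remaining $r<1$, the optimal exponent exceeds $1$ by a quantity of exact order $n(1-r)^2$.
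\end{abstract}

\section{Introduction}

For $r\in(0,1)$, a random vector $X$ in $\R^n$ with density $f$ has R\'enyi entropy power
\[
N_r(X)=\Big(\int_{\R^n}f^r\Big)^{\frac{2}{n(1-r)}}.
\]
In the limit $r\to1$ this functional is super-additive on independent summands, by the entropy power inequality of Shannon and Stam. At other orders one asks for exponents $\alpha>0$ such that
\begin{equation}\label{epi}
N_r^\alpha(X+Y)\ge N_r^\alpha(X)+N_r^\alpha(Y).
\end{equation}
For $r>1$ such exponents were found by Bobkov and Marsiglietti \cite{BM} and by Li \cite{Li}. For $r\in(0,1)$, Marsiglietti and Melbourne \cite{MM} proved \eqref{epi} for independent log-concave vectors with
\[
\alpha(r)=\frac{(1-r)\log2}{(1+r)\log(1+r)+r\log\frac1{4r}}.
\]
See \cite{Rioul} for a proof by transport and \cite{LMM} for $s$-concave densities.

Let $\alpha_{opt}(n,r)$ be the least $\alpha$ for which \eqref{epi} holds for all independent log-concave vectors in $\R^n$. Wu and Li \cite{WL} recently showed that $\alpha_{opt}(n,r)<\alpha(r)$ for every $n$, and that $\alpha_{opt}(n,r)\to\alpha(r)$ as $n\to\infty$. This settles the dimension-free problem. We study $\alpha_{opt}(n,r)$ itself.

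Let $\mathcal E_1,\mathcal E_2$ be independent, with density proportional to $e^{-|x|}$ on $\R^n$, and put
\begin{equation}\label{alphan}
\alpha_n(r)=\frac{\log2}{\log\big(N_r(\mathcal E_1+\mathcal E_2)/N_r(\mathcal E_1)\big)}.
\end{equation}
This pair served as a test case in \cite{MMisit} for $n=1$, and in \cite{WL} for $n\to\infty$. Our main result is that it is an exact extremizer.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. If $n\ge1$ and $0<r\le n/(n+C_0)$, then all independent log-concave random vectors $X,Y$ in $\R^n$ satisfy \eqref{epi} with $\alpha=\alpha_n(r)$. Equality holds for $\mathcal E_1,\mathcal E_2$, so that
\[
\alpha_{opt}(n,r)=\alpha_n(r).
\]
\end{theorem}

For each $r\in(0,1)$, this gives the optimal exponent in all but finitely many dimensions. For each $n$, it gives it for all small $r$. On the line, $\mathcal E_1+\mathcal E_2$ has density $\frac14(1+|x|)e^{-|x|}$, whence
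\[
\alpha_1(r)=\frac{(1-r)\log2}{2\log\int_0^\infty\big(\frac{r+x}{2r}\big)^re^{-x}\,dx}.
\]
The orders not covered by Theorem \ref{main} lie within $C_0/n$ of $1$. There $\alpha(r)-1$ is of order $1-r$, and we gain a factor of order $n(1-r)$.

\begin{theorem}\label{main2}
There are absolute constants $C,c_0>0$ such that for all $n\ge1$ and $r\in(0,1)$,
\[
\alpha_{opt}(n,r)\le1+Cn(1-r)^2/r^2.
\]
Moreover, $\alpha_n(r)<1$ whenever $r\ge n/(n+c_0)$.
\end{theorem}

Gaussian vectors force $\alpha_{opt}\ge1$, so Theorem \ref{main} is false with $c_0$ in place of $C_0$. Proposition \ref{lower} in Section \ref{sec:lower} matches the upper bound. Thus, up to absolute constants,
\[
\alpha_{opt}(n,r)-1\asymp n(1-r)^2\qquad\text{for } n/(n+C_0)<r<1.
\]
At the other end, the bounds of \cite{MM} differ by a factor tending to $2$ as $r\to0$. The gap closes as follows.

\begin{corollary}\label{cor}
For every $n$, $\alpha_{opt}(n,r)/\alpha(r)\to n/(n+1)$ as $r\to0$.
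\end{corollary}

To prove Theorem \ref{main}, we use the slack in the argument of \cite{MM} to show that a counterexample must be close to a pair of exponentials. We then show that, near such a pair, bending the potentials lowers the right side of \eqref{epi} more than the left side. The proof is by contradiction and gives no numerical value for $C_0$.

\section{Preliminaries}

Throughout,
\[
T=1/r,\qquad\kappa=T-1,\qquad p=n\kappa,\qquad\bt=1-\theta,\qquad H(\theta)=-\theta\log\theta-\bt\log\bt.
\]
The hypothesis of Theorem \ref{main} reads $p\ge C_0$. We write $\gamma_s(\rho)=s^n\rho^{n-1}e^{-s\rho}/\Gamma(n)$ for the gamma density and $\E_s$ for integration against it. For log-concave $f,g$ with finite positive integrals, let
\[
a=\log(\|f\|_r\|g\|_1),\qquad b=\log(\|f\|_1\|g\|_r),\qquad\ell=\log\|f*g\|_r.
\]
If $X$ has density proportional to $f$, then $N_r^{p/2}(X)=\|f\|_r/\|f\|_1$. Hence \eqref{epi} with $\alpha=p/(2\beta)$ says that
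\begin{equation}\label{lin}
\ell\ge M_\beta(a,b):=\beta\log(e^{a/\beta}+e^{b/\beta})=\max_{\theta}\{\theta a+\bt b+\beta H(\theta)\}.
\end{equation}
The maximizer satisfies $\beta\log(\theta/\bt)=a-b$. Inequality \eqref{lin} is unaffected by exchanging $f$ and $g$, multiplying them by constants, or dilating both by the same factor.

Call $f$ \emph{regular} if $f=e^{-\varphi(|x|)}$ with $\varphi\colon[0,\infty)\to\R$ smooth, convex, nondecreasing and nonconstant. It suffices to prove \eqref{lin} for regular $f,g$. Indeed, symmetric decreasing rearrangement preserves log-concavity, $a$ and $b$, and does not increase $\ell$ \cite{WM}. One can then convolve with a narrow Gaussian and use dominated convergence.

\begin{theorem}[Fradelizi, Madiman and Wang \cite{FMW}]\label{fmw}
If $f$ is log-concave and integrable on $\R^n$, then $s\mapsto s^n\int f^s$ is log-concave on $(0,\infty)$.
\end{theorem}

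Let $f^{(t)}$ be the probability density proportional to $f^{1/t}$, and let $V_f(t)$ be the variance of $\log f^{(t)}$ under $f^{(t)}$. Differentiation gives
\begin{equation}\label{var}
t\,\partial_t^2\log\|f\|_{1/t}=V_f(t).
\end{equation}
By Theorem \ref{fmw}, $V_f\le n$, and the centered cumulant generating function of $\log f^{(t)}$ is at most $n\lambda^2$ for $|\lambda|\le\frac12$. So its fourth central moment is at most $Cn^2$.

\begin{theorem}[Reverse Young inequality \cite{BL}]
Let $0<\theta<1$, $t_1=1+\theta\kappa$, $t_2=1+\bt\kappa$ and $L(\theta)=T\log T-t_1\log t_1-t_2\log t_2$. Then
\begin{equation}\label{young}
\ell\ge\log\|f\|_{1/t_1}+\log\|g\|_{1/t_2}+\tfrac n2\big(\kappa H(\theta)+L(\theta)\big).
\end{equation}
\end{theorem}

Put $G_f(t)=\log\|f\|_{1/t}-nt\log t$ and $J_f(\theta)=G_f(1+\theta\kappa)-\theta G_f(T)-\bt G_f(1)$. The function $J_f$ is concave and vanishes at $0$ and $1$. Inequality \eqref{young} becomes
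\begin{equation}\label{mm}
\ell\ge\theta a+\bt b+Q(\theta)H(\theta)+J_f(\theta)+J_g(\bt),\qquad Q=\tfrac n2(\kappa-L/H).
\end{equation}
It is proved in \cite[Section 3]{MM} that $L/H$ is nondecreasing on $(0,\frac12]$. Thus the symmetric function $Q$ is smallest at $\frac12$, where
\begin{equation}\label{Qhalf}
Q(\tfrac12)=\frac p{2\alpha(r)}=\frac n{2\log2}\int_0^\kappa\log\frac{2+s}{1+s}\,ds.
\end{equation}

Our reference functions are $f_0=e^{-|x|}$ and $g_\sigma=e^{-(1+\sigma)|y|}$, $\sigma\ge0$. Denote the corresponding values of $a,b,\ell$ by $a_\sigma,b_\sigma,\ell_\sigma$. With $u=\log(1+\sigma)$,
\begin{equation}\label{ab}
a_\sigma-b_\sigma=pu,\qquad\tfrac12(a_\sigma+b_\sigma)=a_0-(n+\tfrac p2)u.
\end{equation}
From now on $\Lambda=\ell_0-a_0$ and $\beta=\Lambda/\log2=p/(2\alpha_n(r))$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{exp}
{\rm(i)} We have $Q(\frac12)\le\beta\le Q(\frac12)+\frac{\log T}{2\log2}$ and $1\le\alpha(r)\le1+\frac\kappa{4\log2}$.

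{\rm(ii)} If $u=\log(1+\sigma)$, $\lambda\ge1$ and $(n+1)(\lambda-1)\cosh^2(\lambda u)\le\frac p2-\lambda$, then
\[
\ell_\sigma\ge\tfrac12(a_\sigma+b_\sigma)+\Lambda+\tfrac p{2\lambda}\log\cosh(\lambda u).
\]
\end{lemma}

\begin{lemma}\label{rigid}
Consider a sequence of pairs $(n,\delta)$, with $n$ fixed or $n\to\infty$, where $\delta\colon[0,\infty)\to[0,\infty)$ is convex, $\delta(n)=0$ and $\delta'\ge-1$. Suppose that $\rho+\delta(\rho)$ has variance $n-o(n)$ under the density proportional to $\gamma_1e^{-\delta}$. Then $\delta(n+x\sqrt n)\to0$ for every fixed $x$ (with $x>-\sqrt n$ if $n$ is fixed), and $\E_1e^{-\delta}\to1$.
\end{lemma}

Finally, write $f_0*g_\sigma=e^{-\Psi(|\cdot|)}$. The function $\Psi$ is convex, and $0\le\Psi'\le1$ because $\log f_0$ is $1$-Lipschitz. Let $\pi_\sigma$ be the probability density on $\R^{2n}$ proportional to
\[
f_0(x)\,g_\sigma(y)\,e^{(1-r)\Psi(|x+y|)}.
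\]
If $(X,Y)\sim\pi_\sigma$, then $X+Y$ has density proportional to $(f_0*g_\sigma)^r$. For $f=f_0e^{-\phi_1}$ and $g=g_\sigma e^{-\phi_2}$, Jensen's inequality gives
\begin{equation}\label{jensen}
e^{r(\ell-\ell_\sigma)}=\E\Big[\E\big[e^{-\phi_1(X)-\phi_2(Y)}\,\big|\,X+Y\big]^r\Big]\ge\E e^{-r\phi_1(X)-r\phi_2(Y)}.
\end{equation}

\begin{lemma}\label{mlr}
Let $\tau\ge0$, $r\tau\le\sigma\le\tau$ and $(X,Y)\sim\pi_\sigma$. Let $\mu_1,\mu_2$ be the densities of $R_1=|X|$ and $R_2=(1+\tau)|Y|$. Then $\mu_i/\gamma_1$ is nondecreasing and $\mu_i/\gamma_r$ is nonincreasing.
\end{lemma}

\begin{proof}
The density of $Y$ is proportional to $g_\sigma$ times $f_0*e^{(1-r)\Psi(|\cdot|)}$. The second factor is radial and convex, and its logarithm is $(1-r)$-Lipschitz. So its radial logarithmic derivative lies in $[0,1-r]$. In the variable $|y|$, the logarithmic derivative of $\mu_2/\gamma_1$ is therefore at least $\tau-\sigma$, and that of $\mu_2/\gamma_r$ is at most $r\tau-\sigma$. For $\mu_1$ the same computation gives $0$ for both bounds.
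\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that the theorem is false. Then there is a sequence of quadruples $(n,r,f,g)$, with $f,g$ regular and $p\to\infty$, such that
\begin{equation}\label{false}
\ell<M_\beta(a,b)=\theta_*a+\bt_*b+\beta H(\theta_*).
\end{equation}
In this section, limits are taken along the sequence, and inequalities are asserted far enough along it. Constants $c,C>0$ may depend on the sequence but not on the index. After passing to a subsequence, one of the following holds:
\begin{itemize}
\item[(A)] $n$ is fixed and $r\to0$;
\item[(B)] $n(1-r)^2\to\infty$;
\item[(C)] $n\to\infty$ and $n\kappa^2$ is bounded.
\end{itemize}

We record two consequences of Lemma \ref{exp}. If $\sigma T\to0$, then
\begin{equation}\label{e1}
\ell_\sigma\ge M_\beta(a_\sigma,b_\sigma).
\end{equation}
Indeed, $\lambda=\alpha(r)$ is admissible in part (ii): we have $\lambda u\to0$, and we use $\frac1{4\log2}<\frac12$ if $n\to\infty$, and $\alpha(r)=o(p)$ in case (A). The lower bound in (ii) increases with $\lambda$, and equals $M_\beta(a_\sigma,b_\sigma)$ at $\lambda=\alpha_n(r)\le\alpha(r)$. If in addition $r\to0$, then $\lambda=\kappa/8$ is admissible too, and \eqref{ab} gives
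\begin{equation}\label{e2}
\ell_\sigma-\ell_0\ge-(n+\tfrac p2)\sigma+cn\kappa^2\sigma^2.
\end{equation}

\subsection{A counterexample is nearly exponential}

By \eqref{mm}, \eqref{false} and Lemma \ref{exp}(i),
\begin{equation}\label{slack}
Q(\theta_*)-Q(\tfrac12)\le\log T,\qquad J_f(\theta_*)+J_g(\bt_*)\le\log T.
\end{equation}
Fix $\theta\in(0,1)$ with $\theta\ne\frac12$. The quantity $(Q(\theta)-Q(\frac12))/n$ is a continuous function of $\kappa$ alone. It is positive, since $L/H$ is analytic, monotone and nonconstant on $(0,\frac12]$. As $\kappa\to0$, we have $L\sim\theta\bt\kappa^2$, and $H(\theta)>4\theta\bt\log2$. As $\kappa\to\infty$, we have $\kappa H-L=\log T+O(1)$. Therefore
\[
Q(\theta)-Q(\tfrac12)\ge c_\theta\min(p,n)\log T.
\]
Hence $\theta_*\to\frac12$ in cases (B) and (C). In case (A), $Q(\theta)\sim n\log T/(2H(\theta))$, so $\theta_*$ stays away from $0$ and $1$. It follows that $|a-b|=o(p)$ in all cases, and that $|a-b|=O(\log T)$ in case (A).

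By concavity and \eqref{slack}, $J_f$ and $J_g$ are at most $C\log T$ on $[0,1]$, and so $\int_{1/4}^{3/4}|J_f''+J_g''|\le C\log T$. Now
\[
-J_f''(\theta)=\kappa^2\,\frac{n-V_f(1+\theta\kappa)}{1+\theta\kappa},\qquad\frac{T\log T}{\kappa^2}=o(n).
\]
So we can choose $\theta_1\to\frac12$ such that $V_f(t)$ and $V_g(t)$ are $n-o(n)$ at $t=1+\theta_1\kappa$. Put
\[
m=nt=n+\tfrac p2+o(p).
\]
Subtract from each radial potential $\varphi$ its tangent line at the point where $\rho\varphi'(\rho)=m$. Using the invariances of \eqref{lin}, we may write
\[
f(x)=f_0(x)e^{-\delta_1(|x|)},\qquad g(y)=g_\tau(y)e^{-\delta_2((1+\tau)|y|)}.
\]
Here $\tau\ge0$, and the $\delta_i\ge0$ are smooth and convex, with $\delta_i(m)=0$ and $\delta_i'\ge-1$. Lemma \ref{rigid} applies to $\delta_i(t\,\cdot)/t$ and gives
\begin{equation}\label{flat}
\delta_i(m+xt\sqrt n)=o(t)
\end{equation}
for each fixed $x$ as in that lemma. Define
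\[
D_i^+=-T\log\E_re^{-r\delta_i},\qquad D_i^-=-\log\E_1e^{-\delta_i},\qquad D=D_1^++D_1^-+D_2^++D_2^-.
\]
These numbers are nonnegative, and
\begin{equation}\label{abD}
a=a_\tau-D_1^+-D_2^-,\qquad b=b_\tau-D_1^--D_2^+.
\end{equation}
We have $J_f(\theta_1)=t\log\E_{1/t}e^{-\delta_1/t}+\theta_1D_1^++\bt_1D_1^-$, and the first term is $o(t)$ by Lemma \ref{rigid}. The same holds for $g$. Thus
\begin{equation}\label{D}
D=O(\log T)+o(T).
\end{equation}
In particular $D=o(p)$, and \eqref{ab} and \eqref{abD} yield $\tau\to0$.

\subsection{Cases (A) and (B)}

Let $r\tau\le\sigma\le\tau$ with $\sigma T\to0$, and assume that either $\sigma=\tau$ or $r\to0$. Let $X,Y,R_1,R_2$ be as in Lemma \ref{mlr}.

\begin{lemma}\label{conc}
In case {\rm(B)}, $\E R_i=m+o(p)$ and $\|R_i-\E R_i\|_4\le CT\sqrt n$. In case {\rm(A)}, $rR_i$ has bounded fourth moment and converges in law to $w\Gamma_n$, where $w\sim{\rm Beta}(\frac{n+1}2,\frac{n+1}2)$ and $\Gamma_n\sim\gamma_1$ are independent.
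\end{lemma}

\begin{proof}
Let $S=|X|+(1+\sigma)|Y|$. Applying \eqref{jensen} to $f_0^{1-\lambda},g_\sigma^{1-\lambda}$ and rescaling gives $\E e^{r\lambda S}\le(1-\lambda)^{-n(1+r)}$ for all $\lambda<1$. Hence
\[
\E S=2n+p,\qquad\|S-\E S\|_4\le CT\sqrt n.
\]
Put $z=|X+Y|$, $\Sigma=|X|+|Y|$ and $v=(|X|-|Y|)/z$. For $n\ge2$, use prolate spheroidal coordinates with foci $0$ and $X+Y$. They show that the density of $v$ on $[-1,1]$, given $(\Sigma,z)$, is proportional to
\begin{equation}\label{v}
(\Sigma^2/z^2-v^2)(1-v^2)^{(n-3)/2}e^{\sigma zv/2}.
\end{equation}

Consider case (B). As $X+Y$ is radial and log-concave, $\Var z\le(\E z)^2/n$ \cite{Bob}. Since $z$ is log-concave, this gives $\|z-\E z\|_4\le CT\sqrt n$. The density \eqref{v} is a mixture of those proportional to $(1-v^2)^{k/2}e^{\sigma zv/2}$, $k\in\{n-3,n-1\}$. Each has a potential with second derivative at least $k$, and has mode $\iota(\sigma z/2k)$, where $\iota$ is the $1$-Lipschitz inverse of $v\mapsto v/(1-v^2)$. Therefore
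\[
\|v-v_0\|_4\le C/\sqrt n,\qquad v_0=\iota(\sigma\E z/2n)\to0.
\]
It follows that $\|vz-v_0\E z\|_4\le CT\sqrt n$. Each $R_i$ is a linear combination of $S$ and $vz$ with bounded coefficients, which proves the moment bound. Integration by parts against $\pi_\sigma$, with the divergence-free field $(x,-y)$, gives
\[
\E|X|-(1+\sigma)\E|Y|=(1-r)\E[\Psi'(z)\Sigma v]=o(p).
\]
Since $\E S=2n+p$ and $(\tau-\sigma)\E|Y|=o(p)$, the means are as claimed.

In case (A), $ce^{-|x|}\le f_0*g_\sigma(x)\le C_\eta e^{-(1-\eta)|x|}$ for every $\eta\in(0,1)$. So $rz\to\Gamma_n$ in law and $r\E z\to n$. As $z\le\Sigma\le S$ and $r\E S\to n$, we get $\Sigma/z\to1$ and $\sigma z\to0$ in probability. By \eqref{v}, $(rz,v)\to(\Gamma_n,2w-1)$ in law. This is also true for $n=1$: with probability tending to one $X$ lies between $0$ and $X+Y$, and then $v$ has conditional density proportional to $e^{\sigma zv/2}$. Finally, $|X|$ and $|Y|$ equal $(\Sigma\pm vz)/2$.
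\end{proof}

Set $q=0$ in case (B) and $q=\E(2w\Gamma_n/n-1)_+$ in case (A). The lemma gives
\begin{equation}\label{q}
\E(R_i-m)_+=(q+o(1))\tfrac p2,\qquad\E(m-R_i)_+=(q+o(1))\tfrac p2.
\end{equation}
The argument depends on the strict inequality $q<\frac12$. For $n\ge2$, it holds because $2w\Gamma_n/n$ has mean $1$ and variance $\frac{2n+3}{n(n+2)}<1$. For $n=1$, the bound $e^{-1/(2w)}\le2w/e$ gives $q=\int_0^12we^{-1/(2w)}dw\le\frac4{3e}<\frac12$.

\begin{lemma}\label{one}
We have $T\,\E\big(1-e^{-r\delta_i(R_i)}\big)\le(q+o(1))(D_i^++D_i^-)$.
\end{lemma}

\begin{proof}
Drop the index. The left side is $I_++I_-$, where
\[
I_+=\int_m^\infty\delta'e^{-r\delta}\,\PP(R>\rho)\,d\rho,\qquad I_-=\int_0^m|\delta'|e^{-r\delta}\,\PP(R<\rho)\,d\rho.
\]

\emph{The term $I_+$.} Let $\bar\gamma(\rho)=\int_\rho^\infty\gamma_r$. By Lemma \ref{mlr}, $\PP(R>\rho)/\bar\gamma(\rho)$ is nonincreasing. For $\rho_+>m$, let $A$ be its average on $[m,\rho_+]$ with weight $\bar\gamma$. Beyond $\rho_+$ the ratio is at most $A$. On $[m,\rho_+]$ we use Chebyshev's integral inequality, as $\delta'$ is nondecreasing. This yields
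\[
I_+\le Ae^{r\delta(\rho_+)}\int_m^\infty\delta'e^{-r\delta}\bar\gamma\le Ae^{r\delta(\rho_+)}\,T\,\E_r(1-e^{-r\delta})\le Ae^{r\delta(\rho_+)}D^+.
\]
In case (B), take $\rho_+=m+p/4$. Then $\bar\gamma(\rho_+)\to1$, so $A\to0$ by \eqref{q}. Also $e^{-rD^+}\le e^{-r\delta(\rho_+)}+o(1)$, so $r\delta(\rho_+)$ is bounded by \eqref{D}. In case (A), take $\rho_+=KT$ with $K$ a large constant. Since $\E(\Gamma_n-\frac n2)_+>\frac n2$, we have $\int_m^{\rho_+}\bar\gamma\ge p/2$, so $A\le q+o(1)$. Also $r\delta(\rho_+)\to0$ by \eqref{flat}. In both cases $I_+\le(q+o(1))D^+$.

\emph{The term $I_-$.} Fix $\eta\in(0,\frac14)$ and put $\rho_-=n+\eta p$. Chernoff's bound gives
\[
e_0:=\int_{\rho_-}^\infty\gamma_1\le\exp\big(-\tfrac12\eta^2n(1-r)^2T\big),
\]
so $e_0e^{D^-}\to0$ by \eqref{D}. From $e^{-D^-}\le(1-e_0)e^{-\delta(\rho_-)}+e_0$ we obtain
\[
e^{D^--\delta(\rho_-)}\ge1-\frac{e_0(e^{D^-}-1)}{1-e_0}\ge1-o(1)\min(1,D^-).
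\]
Thus $\delta(\rho_-)\le(1+o(1))D^-$. By Chebyshev's integral inequality and \eqref{q}, the interval $[\rho_-,m]$ contributes to $I_-$ at most
\[
\delta(\rho_-)\frac{\E(m-R)_+}{m-\rho_-}\le\frac{q+o(1)}{1-2\eta}D^-.
\]

For the interval $[0,\rho_-]$, first note that $\delta(\rho)\ge\frac12(\delta(0)-\rho)$ and $\E_1e^{\rho/2}=2^n$, so that
\begin{equation}\label{zero}
\delta(0)\le2D^-+2n.
\end{equation}
On this interval, $\PP(R<\rho)\le2\PP(R<\rho_-)\int_0^\rho\gamma_1$ by Lemma \ref{mlr}. On $[0,m]$ we have $T(1-e^{-r\delta})\le\min(T,1+\delta(0))(1-e^{-\delta})$. Hence $[0,\rho_-]$ contributes at most
\[
2\PP(R<\rho_-)\min(T,1+\delta(0))\min(1,D^-)\le10\,\PP(R<\rho_-)\min(T,n)\,D^-.
\]
In case (B), Lemma \ref{conc} gives $\PP(R<\rho_-)\le C(n(1-r)^2)^{-2}$, while $\min(T,n)\le2+4n(1-r)^2$. So the coefficient of $D^-$ tends to $0$. In case (A) it tends to $10n\PP(w\Gamma_n\le\eta n)$. Letting $\eta\to0$ gives $I_-\le(q+o(1))D^-$.
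\end{proof}

\begin{lemma}\label{half}
For any sequence $\theta\to\frac12$, along a subsequence, $\ell\ge\theta a+\bt b+\beta H(\theta)+cD$.
\end{lemma}

\begin{proof}
By \eqref{abD} and $q<\frac12$, it is enough to show that
\begin{equation}\label{goal}
\ell\ge\theta a_\tau+\bt b_\tau+\beta H(\theta)-(q+o(1))D.
\end{equation}
Let $F=e^{-r\delta_1(R_1)-r\delta_2(R_2)}$. By Lemma \ref{one}, $1-\E F\le(q+o(1))rD$, which tends to $0$ by \eqref{D}. Apply \eqref{jensen}, and then Jensen's inequality for the measure $F\pi_\sigma/\E F$:
\begin{equation}\label{sig}
\ell\ge\ell_\sigma+T\log\E\big[Fe^{-r(\tau-\sigma)|Y|}\big]\ge\ell_\sigma-(\tau-\sigma)\frac{\E|Y|}{\E F}-(q+o(1))D.
\end{equation}
If $\tau T\to0$, take $\sigma=\tau$. Then \eqref{goal} follows from \eqref{e1}.

Otherwise we may assume $\tau T\ge c$, so that $r\to0$. Take $\sigma=\eta r$ with
\[
\eta=\big(\tau+rD+|\theta-\tfrac12|\big)^{1/2}\to0.
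\]
Then $r\tau\le\sigma\le\tau$, as required. By H\"older's inequality $\ell_\sigma$ is convex in $\sigma$, and its derivative is $-\E|Y|$. Using \eqref{e2} and \eqref{ab},
\[
\ell_\sigma-(\tau-\sigma)\E|Y|\ge\ell_0+\tfrac\tau\sigma(\ell_\sigma-\ell_0)\ge\tfrac12(a_\tau+b_\tau)+\Lambda+p\tau(c\eta-C\tau).
\]
The denominator $\E F$ in \eqref{sig} costs at most $Cp\tau rD$. Replacing $\frac12(a_\tau+b_\tau)$ by $\theta a_\tau+\bt b_\tau$ costs at most $p\tau|\theta-\frac12|$. All the errors are absorbed by $cp\tau\eta$, and $\Lambda\ge\beta H(\theta)$. This proves \eqref{goal}.
\end{proof}

In case (B), Lemma \ref{half} with $\theta=\theta_*$ contradicts \eqref{false}. The same contradiction arises in case (A) once we show that $\theta_*\to\frac12$.

So assume (A). Lemma \ref{half} with $\theta=\frac12$, together with \eqref{false}, gives $cD\le\frac12|a-b|=O(\log T)$. By \eqref{ab}, \eqref{abD} and \eqref{zero}, $T\tau$ and $\delta_i(0)$ are also $O(\log T)$. Given $x\ne0$, put $l=\min(|x|,T)/\log T$ and consider the cylinder of points
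\[
y=y_1\frac x{|x|}+y',\qquad l\le y_1\le2l,\qquad y'\perp x,\qquad|y'|\le\min(l,\sqrt l).
\]
On it, $|y|+|x-y|\le|x|+1$ and $|x|-2l\le|x-y|\le|x|$. Moreover $\tau|y|\le C$ and $(1+\tau)|y|\le m$. Convexity gives
\[
\delta_1(|x-y|)\le\delta_1(|x|)+2l\delta_1(0)/|x|\le\delta_1(|x|)+C.
\]
Thus $f(x-y)g(y)\ge cf(x)e^{-\delta_2(0)}$ on the cylinder. Since $\delta_2(\rho)\ge(\delta_2(0)-\rho)_+$, we also have $\|g\|_1\le C(1+\delta_2(0))^ne^{-\delta_2(0)}$. Integrating over the cylinder, we find that uniformly in $x$,
\[
f*g(x)\ge T^{\frac{n+1}2-o(1)}\,\|g\|_1\,f(x)\min(r|x|,1)^n.
\]
Under $f^{(T)}$, the density of $|x|$ is at most $e^{rD_1^+}\gamma_r\le2\gamma_r$. Hence $\log\min(r|x|,1)$ has bounded mean, and Jensen's inequality gives $\ell\ge a+(\frac{n+1}2-o(1))\log T$. The same argument applies with $f$ and $g$ exchanged. So
\begin{equation}\label{tube}
\ell\ge\max(a,b)+\big(\tfrac{n+1}2-o(1)\big)\log T.
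\end{equation}
On the other hand, \eqref{false} says that $\ell<\max(a,b)-\beta\log\max(\theta_*,\bt_*)$, and $\beta\log2\le\frac{n+1}2\log T+O(1)$ by Lemma \ref{exp}(i) and \eqref{Qhalf}. Hence $\theta_*\to\frac12$, and case (A) is excluded.

\subsection{Case (C)}

Here $\gamma_r$ and $\gamma_1$ overlap, and the gain comes from a second difference. Put
\[
\eps=\kappa\sqrt n,\qquad\xi=\frac{\rho-n}{\sqrt n},\qquad\lambda=\frac1{1+\tau},\qquad\theta=\frac1{1+\lambda^2},\qquad s_1=\theta r+\bt,\qquad s_2=\bt r+\theta.
\]
Then $\eps$ is bounded, $\kappa=\eps^2/p$, $\theta\to\frac12$ and $m=n+O(\sqrt n)$. By \eqref{flat}, $\delta_i\to0$ locally uniformly in $\xi$. Define $\Delta_i=1-e^{-r\delta_i}$ and
\[
B_i(s)=\log\E_s(1-\Delta_i),\qquad W=\min\{1,\eps^2(1+\xi^2)\}(\gamma_r+\gamma_1),\qquad I=\int(\Delta_1+\Delta_2)W\,d\rho\le4.
\]
Uniformly for $s\in[r,1]$, we have $\E_s\Delta_i\to0$ and
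\begin{equation}\label{score}
\partial_s\log\gamma_s=n/s-\rho=-\sqrt n\,(\xi+O(1)).
\end{equation}

\emph{Step 1: the gain.} We claim that
\begin{equation}\label{gain}
B_1(s_1)+B_2(s_2)\ge\theta\big(B_1(r)+B_2(1)\big)+\bt\big(B_1(1)+B_2(r)\big)+cI.
\end{equation}
Drop the index $i$, fix $s\in[r,1]$, and use the variable $y=(s\rho-n)/\sqrt n$. Under $\gamma_s$ it has mean $0$ and variance $1$, and is asymptotically normal. Its value $y_0$ at $\rho=m$ is bounded. For a small constant $c_1>0$, put $k(x)=\E_s[(y^2-1-c_1)\mathbf 1_{y>x}]$. Then, with derivatives in $y$,
\[
\E_s[\Delta\,(y^2-1-c_1)\mathbf 1_{y>y_0}]=\int_{y_0}^\infty\Delta'k.
\]
We show that this is nonnegative. The function $k$ changes sign once, from negative to positive, at some $x_*\in(-2,2)$. We may assume $x_*>y_0$. Since $\Delta'=r\delta'e^{-r\delta}$ with $\delta'$ nondecreasing, for each fixed $K>2$,
\[
\int_{y_0}^\infty\Delta'k\ge r\delta'(x_*)\Big(\int_{y_0}^Kk-o(1)\Big)\ge r\delta'(x_*)\Big(\frac{e^{-y_0^2/2}-e^{-K^2/2}}{\sqrt{2\pi}}-c_1(K-y_0)-o(1)\Big).
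\]
The last bracket is positive if $K$ is large and then $c_1$ is small. The half-line $y<y_0$ is treated in the same way. So $\E_s[\Delta(y^2-1)]\ge c_1\E_s\Delta$.

Now $B''(s)+n/s^2$ is the variance of $\rho$ under the density proportional to $(1-\Delta)\gamma_s$. Bounding it by the second moment about $n/s$ gives
\[
-B''(s)\ge\frac n{s^2}\,\frac{\E_s[\Delta(y^2-1)]}{\E_s(1-\Delta)}\ge cn\,\E_s[\Delta(1+\xi^2)].
\]
At $s_1$ and at $s_2$, the function $B$ exceeds its chord over $[r,1]$ by at least $\frac13\int_r^1\min(s-r,1-s)|B''(s)|\,ds$. For each $\rho$, keep only those $s$ within $\min\{\frac{1-r}2,\frac1{\sqrt n(1+|\xi|)}\}$ of an endpoint. By \eqref{score}, $\gamma_s(\rho)$ is then comparable to its value at that endpoint. The excess is therefore at least $c\int\Delta W$, which proves \eqref{gain}.

\emph{Step 2: $\pi_\tau$ is nearly a product.} Take $\sigma=\tau$. The function $f_0*g_\tau$ is a Gaussian scale mixture (see Appendix \ref{appA}), so $\Psi(\sqrt{\cdot})$ is concave and $\Psi'(z)/z$ is nonincreasing. The Laplacian of $f_0*g_\tau$ at $0$ equals $-\int\nabla f_0\cdot\nabla g_\tau=-(1+\tau)f_0*g_\tau(0)$. Hence
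\[
0\le\Psi''(z)\le\Psi'(z)/z\le\Psi''(0)=(1+\tau)/n.
\]
Put $z_0=n\sqrt{1+\lambda^2}$ and $Z=|\mathcal E_1+\lambda\mathcal E_2|$. Integration by parts gives $\E[Z\Psi'(Z)]=n$, and $\E|Z-z_0|\le\E|Z^2-z_0^2|/z_0=O(\sqrt n)$. Therefore $\Psi'(z_0)=n/z_0+O(n^{-1/2})$.

Let $\omega$ be the cosine of the angle between $X$ and $Y$, so that $|X+Y|^2=R_1^2+\lambda^2R_2^2+2\lambda R_1R_2\omega$. Let $\xi_i=(R_i-n)/\sqrt n$ and $\zeta_i=\min(\xi_i^2,\sqrt n|\xi_i|)$, and define
\[
U=(1-r)\big[\Psi(|X+Y|)-\Psi(z_0)-\theta(R_1-n)-\bt(R_2-n)-\lambda\theta n\omega\big].
\]
Then
\[
|U|\le C\kappa(1+\zeta_1+\zeta_2+n\omega^2).
\]
Where $|R_1-n|,|R_2-n|\le n/2$ and $|\omega|\le\frac12$, this is Taylor's formula. Elsewhere $\zeta_1+\zeta_2+n\omega^2\ge c(n+R_1+R_2)$, and the bound $0\le\Psi'\le1$ suffices.

Let $\pi$ be the law of $(R_1,R_2,\omega)$. Then $\pi=e^U\Pi/\E_\Pi e^U$, where $\Pi$ is the product of $\gamma_{s_1}$, $\gamma_{s_2}$ and the law of one coordinate on $S^{n-1}$ tilted by $e^{(1-r)\lambda\theta n\omega}$. Since $\eps$ is bounded, $e^{c\zeta_i}$ and $e^{cn\omega^2}$ have bounded $\Pi$-means. It follows that $\E_\Pi e^U=1+O(\kappa)$ and
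\[
\E_\Pi\big[\,|d\pi/d\Pi-1|\;\big|\;R_i\big]\le C\kappa(1+\xi_i^2)\qquad\text{when }\kappa\xi_i^2\le1.
\]
Let $\nu_i$ be the density of the $R_i$-marginal of $(\pi-\Pi)_+$. By \eqref{score}, $\gamma_{s_i}\le Ce^{-c\eps|\xi|}\gamma_r$ for $\xi\ge0$, and $\gamma_{s_i}\le Ce^{-c\eps|\xi|}\gamma_1$ for $\xi\le0$. So on the interval $\kappa\xi^2\le1$,
\[
\nu_i\le\frac Cp\,\eps^2(1+\xi^2)e^{-c\eps|\xi|}(\gamma_r+\gamma_1)\le\frac CpW.
\]
At its endpoints, $\eps|\xi|=\sqrt p$ and $\mu_i\le C\gamma_{s_i}$. Outside it, Lemma \ref{mlr} therefore gives $\nu_i\le\mu_i\le Ce^{-c\sqrt p}W$. With $F=(1-\Delta_1(R_1))(1-\Delta_2(R_2))$, we conclude that $\E_\pi F\ge\E_\Pi F-CI/p$. As $\E_\Pi F\to1$,
\begin{equation}\label{prod}
\log\E_\pi F\ge B_1(s_1)+B_2(s_2)-CI/p.
\end{equation}

\emph{Step 3: conclusion.} Put $a'=TB_1(r)+B_2(1)$ and $b'=B_1(1)+TB_2(r)$. Since $e^{-\delta_i}\le e^{-r\delta_i}$, we have $a\le a_\tau+a'$ and $b\le b_\tau+b'$. Since $W\ge c\eps^2(\gamma_r+\gamma_1)$,
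\begin{equation}\label{small}
\kappa\big(|B_i(r)|+|B_i(1)|\big)\le CI/p.
\end{equation}
Combining \eqref{jensen}, \eqref{prod}, \eqref{gain}, \eqref{small} and \eqref{e1} gives
\begin{equation}\label{low}
\ell\ge M_\beta(a_\tau,b_\tau)+\theta a'+\bt b'+(c-C/p)I.
\end{equation}
By Lemma \ref{exp}(i), $\alpha_n(r)=1+O(\kappa)$. Hence $\partial_aM_\beta(a_\tau,b_\tau)=1/(1+\lambda^{2\alpha_n(r)})=\theta+O(\kappa)$. Taylor's formula and \eqref{small} give
\[
M_\beta(a,b)\le M_\beta(a_\tau,b_\tau)+\theta a'+\bt b'+\frac{CI}p+\frac{(a'-b')^2}{8\beta}.
\]
By \eqref{score}, $|\gamma_r-\gamma_1|\le C\sqrt{W(\gamma_r+\gamma_1)}$. The Cauchy--Schwarz inequality then yields $(B_i(r)-B_i(1))^2\le CI$, and so $(a'-b')^2\le CI$. Since $\beta\sim p/2\to\infty$, comparison with \eqref{low} gives $\ell\ge M_\beta(a,b)$. This contradicts \eqref{false} and proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
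The proof of \eqref{tube} applies to $f=g=f_0$. With Lemma \ref{exp}(i), it gives $\beta\log2\sim\frac{n+1}2\log T$ as $r\to0$. By \eqref{Qhalf}, $Q(\frac12)\log2\sim\frac n2\log T$. It remains to use $\alpha_n(r)/\alpha(r)=Q(\frac12)/\beta$ and Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We follow the transport proof of \eqref{young} due to Barthe \cite{Barthe}, in an entropic form close to Rioul's \cite{Rioul}. As in \cite{CFP}, we keep the remainder in the determinant inequality. This remainder turns out to control the distance of $V_f$ from its Gaussian value $n/2$. We use Gebelein's inequality \cite{Geb}: if $G_1,G_2$ are jointly Gaussian standard vectors with cross-covariance $\varrho\,{\rm Id}$, then a function of $G_1$ and a function of $G_2$ have correlation at most $|\varrho|$. Constants in this section are absolute, and $h$ is Shannon entropy.

Let $p\le1$, let $f,g$ be regular, and let $\theta,t_1,t_2$ be as in \eqref{young}. For independent standard Gaussian vectors $G,G'$, put
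\[
G_1=c_1G+\sqrt{\bt/t_1}\,G',\qquad G_2=c_2G-\sqrt{\theta/t_2}\,G',\qquad c_1=\sqrt{\theta T/t_1},\qquad c_2=\sqrt{\bt T/t_2}.
\]
These are standard Gaussian vectors, whose correlation $\varrho$ satisfies $0\le\varrho\le\kappa$ and $1-\varrho^2=T/(t_1t_2)$. Let $\Phi_1,\Phi_2$ be the increasing radial maps for which $X=\Phi_1(G_1)\sim f^{(t_1)}$ and $Y=\Phi_2(G_2)\sim g^{(t_2)}$. Their differentials are symmetric and positive definite away from $0$.

Apply the Gibbs variational inequality on the fibers of $(x,y)\mapsto x+y$, and then to the sum. This gives
\[
\ell\ge\E\log(f(X)g(Y))+h(X,Y)+\kappa h(X+Y).
\]
Here $h(X,Y)=h(X)+h(Y)+\frac n2\log(1-\varrho^2)$. Set
\[
A_1=\log\det\big(\tfrac{c_1}\theta\nabla\Phi_1(G_1)\big),\quad A_2=\log\det\big(\tfrac{c_2}{\bt}\nabla\Phi_2(G_2)\big),\quad A=A_1-A_2,\quad\eta^2=\E\min(A^2/n,1).
\]
Given $G'$, the sum $X+Y$ is a strictly monotone function of $G$. A change of variables and Minkowski's determinant inequality give
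\begin{align*}
h(X+Y)\ge h(X+Y\mid G')&\ge h(G)+n\E\log\big(\theta e^{A_1/n}+\bt e^{A_2/n}\big)\\
&\ge h(G)+\theta\E A_1+\bt\E A_2+c\theta\bt\eta^2.
\end{align*}
The last step holds because $\log(\theta e^x+\bt)$ has second derivative at least $\theta\bt e^{-|x|}$. Now $h(G)+\E A_1=h(X)+n\log(c_1/\theta)$ and $\log\|f\|_{1/t_1}=\E\log f(X)+t_1h(X)$, and similarly for $g$. Collecting terms,
\begin{equation}\label{def}
\ell\ge\log\|f\|_{1/t_1}+\log\|g\|_{1/t_2}+\tfrac n2\big(\kappa H(\theta)+L(\theta)\big)+c\kappa\theta\bt\eta^2.
\end{equation}

We claim that
\begin{equation}\label{veta}
|V_f(t_1)-n/2|\le Cn(\eta+\kappa).
\end{equation}
Since $0\le V_f\le n$, we may assume $\eta\le\frac12$. Put $P=-\log f^{(t_1)}(X)$ and $N=|G_1|^2/2$, and let $\zeta$ be $P+N$ minus its mean. By the change of variables formula, $A_1-(P-N)$ is constant. Hence
\[
V_f(t_1)-n/2=\Var P-\Var N=\E[A\zeta]+\Cov(A_2,\zeta).
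\]
By the fourth moment bound after \eqref{var}, $\zeta$ and $A_i-\E A_i$ have $L^4$ norms at most $C\sqrt n$. So $|\Cov(A_2,\zeta)|\le Cn\kappa$ by Gebelein's inequality. Also $\PP(|A|>\sqrt n)\le\eta^2\le\frac14$, which forces $|\E A|\le C\sqrt n$. Splitting according to whether $|A|\le\sqrt n$,
\[
|\E[A\zeta]|\le\eta\sqrt n\,\|\zeta\|_2+\eta\|A\|_4\|\zeta\|_4\le Cn\eta.
\]
This proves \eqref{veta}.

The third central moment of $\log f^{(t)}$ is $O(n^{3/2})$, so $|V_f'|\le Cn^{3/2}$ on $[1,T]$. By \eqref{var} and \eqref{veta}, the second derivative of $\log\|f\|_{1/t}-\frac n2t\log t$ is at most $Cn(\eta+p)$ on $[1,T]$. At $t_1$, this function is therefore below its chord by at most $C\theta\bt\kappa p(\eta+p)$. The same holds for $g$ at $t_2$. Insert these bounds in \eqref{def}, and use the arithmetic-geometric mean inequality on $p\eta$:
\begin{equation}\label{near}
\ell\ge\theta a+\bt b+\tfrac p2H(\theta)+\kappa\theta\bt\,(c\eta^2-Cp^2).
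\end{equation}
Since $\theta\bt\le H(\theta)$, inequality \eqref{lin} holds with $\frac p2(1-2C\kappa p)$ in place of $\beta$, provided $p$ is below a small absolute constant. Thus $\alpha_{opt}\le1+C'\kappa p$ for such $p$. For all larger $p$, the same bound follows from $\alpha_{opt}\le\alpha(r)\le1+\kappa$.

Finally, take $f=g=f_0$ and $\theta=\frac12$. Then $V_f=n$, so \eqref{veta} gives $\eta\ge c$ for small $p$. By \eqref{near}, $\Lambda>\frac p2\log2$ for $p\le c_0$, which means that $\alpha_n(r)<1$. \qed

\section{A matching lower bound}\label{sec:lower}

\begin{proposition}\label{lower}
For every $K>0$ there is $c_K>0$ such that $\alpha_{opt}(n,r)\ge1+c_Kn(1-r)^2$ whenever $n/(n+K)\le r<1$.
\end{proposition}

\begin{proof}
Here $p\le K$, and constants depend only on $K$. Let $G$ be a standard Gaussian vector, with density $\phi$. We first choose a function $\chi$, with $|\chi|\le1$ and with gradient and Hessian bounded by $C$, such that $P(t)=\E\chi(\sqrt tG)$ satisfies
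\[
P(1)=0,\qquad P''\ge cn\ \text{ on }[1,T].
\]
For bounded $n$, take $\chi=\frac12(\cos x_1-e^{-1/2})$. For large $n$, take $\chi_0((|x|^2-n)/\sqrt n)$ minus its Gaussian mean, where $0\le\chi_0\le1$ is a nonzero smooth function supported in $[2,3]$. Differentiating the Gaussian density gives
\[
P''(t)=t^{-2}\,\E\Big[\chi_0\Big(\frac{t|G|^2-n}{\sqrt n}\Big)\Big(\tfrac14(|G|^2-n)^2-|G|^2+\tfrac n2\Big)\Big].
\]
Since $\kappa\le K/n$, the ratio $P''(t)/n$ tends uniformly to $\frac14\E[\chi_0(Z)(Z^2-2)]>0$, where $Z\sim N(0,2)$. In both cases $|P'|\le\sqrt n$, so $P^2\le K\kappa$ on $[1,T]$.

For $0<\eta\le c$, the density $f=g=\phi\,(1+\eta\chi)$ is log-concave. Let $X+Y\sim N(0,2T\,{\rm Id})$ and $X-Y\sim N(0,2\,{\rm Id})$ be independent. Then $X$ and $Y$ have covariance $(1+\frac\kappa2){\rm Id}$ and correlation at most $\kappa$. The inequalities of Jensen and Gebelein give
\[
\ell-\log\|\phi*\phi\|_r\le\log\E\big[(1+\eta\chi(X))(1+\eta\chi(Y))\big]\le2\eta P(1+\tfrac\kappa2)+C\kappa\eta^2.
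\]
Since $(1+x)^r\ge1+rx-2r(1-r)x^2$ for $|x|\le\frac12$, we also have
\[
a-\log\|\phi\|_r=T\log\E(1+\eta\chi(\sqrt TG))^r\ge\eta P(T)-C\kappa\eta^2.
\]
Subtracting gives $\ell-a\le\frac p2\log2-c\kappa p\eta+C\kappa\eta^2$. With $\eta$ a small multiple of $p$, this is at most $\frac p2(1-c'\kappa p)\log2$. The claim follows, because $\alpha_{opt}\ge\frac{p\log2}{2(\ell-a)}$.
\end{proof}

\section{Concluding Remarks}

Sums of independent log-concave vectors are log-concave, so both inequalities extend by induction to any number of summands, with the same exponents.

Two questions remain open. The first is to find the best value of $C_0$, or any explicit admissible value. The second is the exact value of $\alpha_{opt}(n,r)$ for $r>n/(n+C_0)$, where we have determined $\alpha_{opt}-1$ only up to absolute constants. For $r\ge n/(n+c_0)$, neither an identically distributed exponential pair nor a Gaussian pair gives the optimal exponent.

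\appendix
\section{Proof of Lemma \ref{exp}}\label{appA}

Put $\nu=\frac{n+1}2$ and $k=p/2$. The characteristic function of $\mathcal E_i$ is $(1+|\cdot|^2)^{-\nu}$. So $\mathcal E_i$ has the law of $\sqrt{2S_i}\,G$, with $S_i$ a gamma variable of shape $\nu$ and $G$ an independent standard Gaussian vector. The ratio $w=S_1/(S_1+S_2)\sim{\rm Beta}(\nu,\nu)$ is independent of $S_1+S_2$. Therefore $\lambda_1\mathcal E_1+\lambda_2\mathcal E_2$ has the law of $\mathcal E_1+\mathcal E_2$ times the independent factor $(\lambda_1^2w+\lambda_2^2(1-w))^{1/2}$. Since $\|\cdot\|_r$ is concave on nonnegative functions,
\begin{equation}\label{mix}
N_r^k(\lambda_1\mathcal E_1+\lambda_2\mathcal E_2)\ge N_r^k(\mathcal E_1+\mathcal E_2)\,\E\big(\lambda_1^2w+\lambda_2^2(1-w)\big)^k.
\end{equation}

(i) The lower bound on $\beta$ is \eqref{mm} for $f=g=f_0$ and $\theta=\frac12$. For the upper bound, take $(\lambda_1,\lambda_2)=(1,0)$. The digamma function satisfies $\psi'(x)\le1/(x-\frac12)$, so by \eqref{Qhalf},
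\begin{align*}
\Lambda\le-\log\E w^k&=\int_0^k\big(\psi(2\nu+s)-\psi(\nu+s)\big)ds\le\int_0^k\log\frac{n+\frac12+s}{\frac n2+s}\,ds\\
&\le Q(\tfrac12)\log2+\int_0^k\frac{ds}{2(n+s)}\le Q(\tfrac12)\log2+\tfrac12\log T.
\end{align*}
By \eqref{Qhalf}, $\alpha(r)\ge1$. By Jensen's inequality, also $\alpha(r)\le\log2/\log(1+1/x)$ at $x=1+\kappa/2$. The function $1/\log(1+1/x)$ is the logarithmic mean of $x$ and $x+1$, hence concave. Its tangent at $x=1$ gives the stated bound.

(ii) Let $v=2w-1$ and $Y(u)=\E(\cosh u+v\sinh u)^k$. By \eqref{mix} with $\lambda_{1,2}=e^{\pm u/2}$, it suffices to show that $Y(u)\ge y(u):=\cosh^{k/\lambda}(\lambda u)$. Put $\mathcal L=\partial_u^2+(n+1)\coth u\,\partial_u$. The identity $\E[(1-v^2)\chi'(v)]=(n+1)\E[v\chi(v)]$, with $\chi=(\cosh u+v\sinh u)^{k-1}$, gives $\mathcal LY=k(k+n+1)Y$. Since $\tanh(\lambda u)\le\lambda\tanh u$,
\[
\frac{\mathcal Ly}{ky}=k-\frac{k-\lambda}{\cosh^2(\lambda u)}+(n+1)\frac{\tanh(\lambda u)}{\tanh u}\le k+n+1
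\]
on the whole interval from $0$ to the given $u$. There $\sinh^{n+1}(u)(Y'y-Yy')$ is nondecreasing, and it vanishes at $0$. So $Y/y$ is nondecreasing, and $Y(0)=y(0)=1$. \qed

\section{Proof of Lemma \ref{rigid}}

Each $\delta$ is monotone on either side of $n$. By Helly's theorem, it suffices to show that every pointwise subsequential limit $\delta_\infty$, with values in $[0,\infty]$, vanishes. Dominated convergence then gives $\E_1e^{-\delta}\to1$. Unmarked expectations refer to the density proportional to $\gamma_1e^{-\delta}$, or to its limit.

Suppose that $n\to\infty$, and take limits in the variable $x=(\rho-n)/\sqrt n$. Since $\delta\le1$ on $[n-1,n]$, we have $\E_1e^{-\delta}\ge c/\sqrt n$. Hence $\PP(\delta>y)\le C\sqrt ne^{-y}$ and $\E\delta^2=O(\log^2n)$. It follows that $\Var x\to1$. A log-concave density on the line is at most the reciprocal of its standard deviation. Evaluating at $x=0$ gives $\E_1e^{-\delta}\ge c$. By dominated convergence, the density proportional to $e^{-x^2/2-\delta_\infty(x)}$ has variance $1$. As $\delta_\infty$ is convex, this law is the image of the standard Gaussian under a nondecreasing $1$-Lipschitz map \cite{Caf}. Equality of the variances forces the map to be a translation. So $\delta_\infty$ is affine, nonnegative and zero at $0$, hence identically zero.

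Suppose that $n$ is fixed. Since $\delta\le n$ on $[0,n]$, dominated convergence shows that $\varphi=\rho+\delta_\infty(\rho)$ has variance $n$ under the density proportional to $\rho^{n-1}e^{-\varphi}$. Let $R\le\infty$ be the right endpoint of its support. Let $B$ be $R$ times the left limit of the density at $R$, with $B=0$ if $R=\infty$. Integration by parts gives $\E[(n-\rho\varphi')\chi+\rho\chi']=B\chi(R-)$, where the right side is read as $0$ if $B=0$. Taking $\chi=1$ and then $\chi=\varphi-\E\varphi$, we obtain
\[
0=n-\Var\varphi=\Cov(\rho\varphi'-\varphi,\varphi)+B\big(1+\varphi(R-)-\E\varphi\big).
\]
Both $\varphi$ and $\rho\varphi'-\varphi$ are nondecreasing, so both terms are nonnegative and must vanish. Since $\varphi$ is nonconstant, $\rho\varphi'-\varphi$ is constant, and $\varphi$ is affine on $(0,R)$. Then $B=0$ forces $R=\infty$. Thus $\delta_\infty$ is affine, nonnegative and zero at $n$, hence identically zero. \qed

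\end{document}
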